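\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}

\begin{document}

\title{Nonparametric identification of risk aversion and interdependent values from first-price auction bids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies first-price auctions in which a bidder has an unknown concave utility function and a value that depends in an unknown way on her rivals' signals. Existing identification results assume away one of these two features. Both functions are shown to be nonparametrically identified, for any number of asymmetric bidders with affiliated signals, when instruments move the level and the slope of each rival's bid distribution and can drive the bidder's rent to zero. With $n$ bidders, the first requirement holds when an observable Jacobian has rank $2(n-1)$. For analytic primitives, this rank at a single point is enough. The rank cannot be lowered: with rank $2(n-1)-1$, a risk-averse bidder with private values can be observationally equivalent to a risk-neutral bidder who faces a winner's curse.
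\end{abstract}

\section{Introduction}

The econometrics of first-price auctions treats risk aversion and interdependent values separately. Work on risk aversion assumes private values. Guerre, Perrigne and Vuong (2009) show that the utility function is not identified from one bid distribution, and that exogenous changes in competition identify it. Lu and Perrigne (2008) combine two auction formats, and Campo, Guerre, Perrigne and Vuong (2011) take a semiparametric route. Grundl and Zhu (2019) add unobserved heterogeneity, and Chen, Gentry, Li and Lu (2025) add selective entry. Work on interdependent values assumes risk neutrality. Even then the model is not identified without further information (Laffont and Vuong, 1996). Haile, Hong and Shum (2003) use the number of bidders to test for common values. Somaini (2020) identifies the valuation function with cost shifters that are excluded from rivals' costs, and Gimenes and Guerre (2020) do so when covariates enter the signals through an index.

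Auction theory allows for both features at once (Milgrom and Weber, 1982; Es\H{o} and White, 2004; Reny and Zamir, 2004). A bidder who wins at the price $b$ gets
\begin{equation}
u\left(v(A_0,A_1,\ldots,A_{n-1})-b\right), \label{payoff}
\end{equation}
where $A_0$ is her signal and the other $A_j$ are those of her rivals. Both $u$ and $v$ matter for auction design. Risk aversion favors the first-price format under independent private values, while affiliation and interdependence favor the ascending format under risk neutrality. To my knowledge, it has remained open whether bids can identify $u$ and $v$ when both are unknown.

The two are easily confused. Take two bidders with independent signals, and let $G$ and $g$ be the c.d.f.\ and density of the rival's bid. A bidder with private value $v$ sets $(u/u')(v-b)=G(b)/g(b)$. An analyst who assumes risk neutrality reads
\[
b+G(b)/g(b)=b+(u/u')(v-b)
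\]
as her value conditional on a tie. If $u''<0$, this number falls when tougher competition raises $b$, which looks like a winner's curse. Risk aversion can also be invisible: Holt and Sherman (2000) give a common value auction whose equilibrium does not depend on it.

The present paper gives conditions under which $u$ and $v$ are jointly identified. They involve instruments that are excluded from the bidder's payoff, such as her rivals' covariates and the reserve price. Under risk neutrality, Somaini (2020) needs one instrument per rival, to move the signal at which that rival ties with the bidder. Here a second one moves the density of the rival's bid at the tie. Theorem \ref{smooth} establishes identification for smooth primitives, including the utility of losses. Theorem \ref{analytic} shows that, for analytic primitives, a rank condition at one point identifies the whole model. Theorem \ref{sharp} shows that the rank cannot be reduced by one. Neither symmetry, independence, separability of $v$ nor uniqueness of equilibrium is assumed. More variation is needed than in either of the two special cases studied earlier, and Theorem \ref{sharp} explains why.

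The argument has two parts. The instruments first reveal the bidder's ranking of pairs made of a price and a set of rival types that she beats. This determines her expected payoff up to an increasing transformation $h$. The main work is to show that (\ref{payoff}) forces $h$ to be linear. The function $h$ solves a differential equation that is singular where the bidder's rent vanishes, and its nonlinear solutions are too large there to come from a smooth model. Identification through a differential equation and a boundary condition goes back to Elbers and Ridder (1982). Gimenes and Guerre (2020) obtain a singular equation for the signal slopes of a risk-neutral bidder by differentiating her first-order condition with respect to covariates. The unknown function, the equation and the uniqueness argument are different here.

Section \ref{model} sets out the model and Section \ref{results} states the results. Section \ref{estimation} comments on estimation and Section \ref{conclusion} concludes. The Appendix contains all proofs.

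\section{Model, examples and assumptions}\label{model}

One object is sold by first-price auction to $n=m+1\geq2$ bidders, labelled $0,1,\ldots,m$. The object of interest is the payoff of bidder $0$; any other bidder can be treated in the same way. Covariates that affect her payoff or the signal distribution are held fixed and omitted. The remaining covariates form a vector of instruments $Z$, which may include the public reserve price $R$. The analyst knows the joint distribution of the bids $(B_0,\ldots,B_m)$ given $Z=z$, for each $z$ in a set $\mathcal Z$. Bids are real numbers, and staying out is recorded as $B_j=-\infty$.

\subsection{Utility function, valuation function and examples}

Bidder $j$ observes $Z$ and a private signal $A_j$. Bidder $0$ gets (\ref{payoff}) if she wins and $0$ otherwise. Her signal is denoted by $\alpha$, and a vector of rival signals by $t$ or $s$. Smooth means $C^\infty$.

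\bigskip\noindent\textbf{Assumption A.} \emph{The signals are independent of $Z$ and affiliated, with uniform marginals on $[0,1]$. Their joint density $c(\alpha,t)$ is smooth and positive on $[0,1]^n$.}

\bigskip\noindent\textbf{Assumption V.} \emph{The valuation function $v(\alpha,t)$ does not depend on $Z$. It is smooth on $[0,1]^n$ and nondecreasing in $t$.}

\bigskip\noindent\textbf{Assumption U.} \emph{The utility function $u$ does not depend on $Z$. It is smooth and concave on $\R$, with $u'>0$, $u(0)=0$ and $u'(0)=1$.}

\bigskip
Uniform marginals and the values of $u(0)$ and $u'(0)$ are normalizations. Smoothness at $0$ is a restriction, which excludes a kink and power utility with zero wealth. The following cases are covered.

\begin{itemize}
\item \textbf{Private and common values.} Values are private when $v$ does not depend on $t$. The additive specification $v=\alpha+\beta\sum_jt_j$ has a common component when $\beta>0$. The function $v$ may also depend on some rivals only.
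\item \textbf{Residual risk.} Let the value be $v(A)+\varepsilon$, where $\varepsilon$ is bounded and independent of $(A,Z)$, and let the utility be $u_0$. If $\mathbb E u_0(\pi+\varepsilon)=0$, the model holds with valuation $v-\pi$ and utility proportional to $\mathbb Eu_0(\cdot+\pi+\varepsilon)$. These are then the identified objects.
\item \textbf{Constant absolute risk aversion (CARA).} If $u(x)=(1-e^{-\kappa x})/\kappa$, the residual risk may depend on the signals, and $v(A)$ is the certainty equivalent of the value given $A$.
\end{itemize}

\subsection{Bidding strategies}

As in Gimenes and Guerre (2020), signals are quantile levels and only the bidder of interest has to optimize.

\bigskip\noindent\textbf{Assumption S.} \emph{For each $z$, every bidder uses a pure strategy that is nondecreasing in her signal. For each of her signals, bidder $0$ plays a best response to the other strategies.}

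\bigskip
Any monotone Bayesian Nash equilibrium satisfies this assumption, whatever the selection rule across values of $z$. A \emph{structure} consists of $(u,v,c)$ and strategies that satisfy Assumptions A, V, U and S. A feature of a structure is \emph{identified} if it is shared by all structures that generate the same bid distributions.

Let $G_j(b|z)=\mathbb P(B_j\leq b|Z=z)$, let $g_j$ be its derivative, and set $G=(G_1,\ldots,G_m)$ and $g=(g_1,\ldots,g_m)$. A bid $b>R$ is \emph{regular} at $z$ if $G_0,\ldots,G_m$ are continuously differentiable near $b$ with positive derivatives. Only regular bids are used, so atoms and gaps elsewhere are allowed. A regular $b$ is the bid of the signal $\alpha=G_0(b|z)$, and it ties with the rival signals $t=G(b|z)$.

For a given $\alpha$, define
\begin{equation}
W(b,t)=\int_{[0,t]}u(v(\alpha,s)-b)\,c(\alpha,s)\,ds,\qquad C(t)=\int_{[0,t]}c(\alpha,s)\,ds, \label{W}
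\end{equation}
where $[0,t]=\prod_j[0,t_j]$. Thus $W$ is the expected payoff from paying $b$ and winning against signals below $t$. The ratio $\rho=W/C$ is the bidder's \emph{rent} conditional on winning. Write $\partial_j=\partial/\partial t_j$ and note that $\partial_bW<0$.

\subsection{Rank condition}

Say that $(b,t)$ is \emph{revealed} for $\alpha$ if there are $z^1,\ldots,z^m$ in $\mathcal Z$, at each of which $b$ is regular, such that
\[
G_0(b|z^k)=\alpha,\qquad G(b|z^k)=t,\qquad k=1,\ldots,m,
\]
and the $m$ vectors $(1,g(b|z^k))$ are linearly independent. With two bidders, this just says that the signal $\alpha$ is seen to bid $b$ and to tie with $t$. A sufficient condition, given in Lemma \ref{rank}, is that the $(2m+1)$-row Jacobian
\[
J(b,z)=\frac{\partial}{\partial z}\big(G_0(b|z),\,G(b|z),\,g(b|z)\big)
\]
has rank $2m$. Whenever $J(b,z)$ is used, $z$ is interior to $\mathcal Z$, $b$ is regular, and $(G_0,G,g)$ is continuously differentiable near $(b,z)$.

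\bigskip\noindent\textbf{Assumption I.} \emph{For the signal $\alpha$, there is a connected open set $\cO\subset\R\times(0,1)^m$ such that: (i) the revealed points are dense in $\cO$; (ii) $\cO$ contains a continuous path $(b(w),t(w))$, $0<w\leq w_0$, with $W(b(w),t(w))=w$, along which $\rho\to0$ and $|t|/\rho$ stays bounded as $w\downarrow0$.}

\bigskip
Part (i) calls for two instruments per rival, for instance distance and backlog, provided they do not act through a single index. With two bidders, one rival covariate and the reserve price can serve. Part (ii) says that competition can be made so tough that the signal $\alpha$ becomes marginal, with a rent that does not vanish faster than the tying signals. It can be checked from the bids.\footnote{By Lemma \ref{ordinal}, the ratios $M_j=-t_j\partial_jW/\partial_bW$ are identified on $\cO$, and so are the directions in which $W$ decreases. Along a path with $t\to0$ and $b\to b_\infty$, the rent vanishes if and only if the $M_j$ do, and then $b_\infty=v(\alpha,0)$. A Taylor expansion gives $n\rho=b_\infty-b+\sum_jM_j+O(|b_\infty-b|^2+|t|^2)$. Hence $|t|/\rho$ is bounded if and only if $b_\infty-b+\sum_jM_j\geq\epsilon|t|$ near the limit, for some $\epsilon>0$.} Neither part needs unbounded instruments, and Proposition \ref{example} shows that both can hold in equilibrium. Assumption I is imposed on the true structure only.

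\section{Main identification results}\label{results}

Throughout, a tilde marks a second structure that generates the same bid distributions as the true one.

\subsection{A preliminary identification result}

The first-order condition at a regular bid is
\begin{equation}
\partial_bW(b,t)+\sum_{j=1}^m g_j(b|z)\,\partial_jW(b,t)=0,\qquad \alpha=G_0(b|z),\quad t=G(b|z). \label{foc}
\end{equation}
It is the risk-averse counterpart of the conditions in Guerre, Perrigne and Vuong (2000) and Somaini (2020). Each $z$ gives one direction in which the bidder is locally indifferent, and $m$ independent directions give her marginal rates of substitution.

\begin{lemma}\label{ordinal}
Equation (\ref{foc}) holds at every regular bid. If $(b,t)$ is revealed for $\alpha$, then $W(b,t)\geq0$, $\tilde c(\alpha,t)=c(\alpha,t)$, and at $(b,t)$
\begin{equation}
\partial_bW\,\partial_j\tW=\partial_jW\,\partial_b\tW,\qquad j=1,\ldots,m. \label{parallel}
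\end{equation}
\end{lemma}

\begin{lemma}\label{rank}
The rank of $J(b,z)$ is at most $2m$. If it equals $2m$, then $(b',t')$ is revealed for $\alpha'$ for all $(\alpha',b',t')$ in a neighborhood of $(G_0(b|z),b,G(b|z))$.
\end{lemma}

Equation (\ref{parallel}) says that $\tW=h(W)$ locally, for some increasing function $h$. This information is only ordinal, whereas risk aversion is a cardinal property.

\subsection{Identification of the utility and valuation functions}

\subsubsection{Two bidder case}

This case shows the difficulty. Omit $\alpha$ and differentiate $\tW=h(W)$ with respect to $t$ to get
\begin{equation}
h'(W(b,t))\,u(v(t)-b)=\tu(\tv(t)-b). \label{two}
\end{equation}
This equation has local solutions with nonlinear $h$. Suppose $c=1$, $u(x)=x$ and $v$ is constant, so that $W=(v-b)t$. For $w>k>0$, the function $h(w)=w-k\log w$ solves (\ref{two}) with $\tu(x)=x$ and $\tv(t)=v-k/t$. The spurious valuation increases with the rival's signal. What rules it out is its behavior at $t=0$.

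The proof shows that every nonlinear solution fails at this boundary. Two differentiations remove $\tu$ from (\ref{two}) and leave a linear differential equation for $h''$. Differentiating again along indifference curves reduces it to
\[
w\frac{d}{dw}\left\{w^2h''(w)\right\}=o(1)\,w^2h''(w)\qquad\text{as } w\downarrow0.
\]
A nonzero solution $w^2h''$ cannot tend to zero as fast as $w$, while smoothness of the two structures gives $w^2h''=O(w)$. So $h$ is affine near $0$. Concavity of $u$ then carries this property across $\cO$.

\subsubsection{Any number of bidders}

With $m$ rivals, the equation for $h''$ has order $m$ and the same conclusion holds. Let $\cT$ be the projection of $\cO$ on the $t$ coordinates. Let $\bar b$ and $\bar x$ be the suprema over $\cO$ of $b$ and of $v(\alpha,t)-b$.

\begin{theorem}\label{smooth}
Suppose Assumptions A, V, U and S hold, and Assumption I holds for the signal $\alpha$. Then:
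\begin{enumerate}
\item[(i)] $v(\alpha,\cdot)$ and $c(\alpha,\cdot)$ are identified on $\cT$, and $u$ is identified on $[0,\bar x)$.
\item[(ii)] If also $\cT$ is dense in $[0,1]^m$ and $\cO$ contains a point with $b\leq v(\alpha,0)$, then $v(\alpha,\cdot)$ and $c(\alpha,\cdot)$ are identified on $[0,1]^m$, and $u$ is identified on $(v(\alpha,0)-\bar b,\,\bar x)$.
\end{enumerate}
\end{theorem}

The interval in (ii) contains every gain or loss that the bidder can realize at a point of $\cO$. Density of $\cT$ is a support condition of the kind used by Somaini (2020), and $v(\alpha,0)$ is observed as the limit of $b(w)$. When the conditions of (ii) hold for a dense set of signals $\alpha$, continuity gives $v$ and $c$ on all of $[0,1]^n$.

Call a structure \emph{analytic} if $u$ is real analytic on $\R$, and $v$ and $c$ are real analytic on a neighborhood of $[0,1]^n$. Nothing more is required of the strategies. For such structures, neither the path nor the support condition is needed.

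\begin{theorem}\label{analytic}
Suppose Assumptions A, V, U and S hold and $J(b,z)$ has rank $2m$ at one point. Then, within the class of analytic structures, $u$ is identified on $\R$, and $v$ and $c$ are identified on $[0,1]^n$.
\end{theorem}

\subsection{Fewer instruments}

The next result shows that the rank $2m$ cannot be reduced, even when the tying signals have full support.

\begin{theorem}\label{sharp}
For every $n\geq2$, there are two analytic structures with $2m-1$ instruments that generate the same bid distributions and have the following properties.
\begin{enumerate}
\item[(i)] In the first, bidder $0$ has private values and is strictly risk averse. In the second, she is risk neutral and her value is strictly increasing in each $t_j$ on $(0,1]^m$.
\item[(ii)] $J(b,z)$ has rank $2m-1$ at every regular bid.
\item[(iii)] For every $(\alpha,t)$ in $(0,1)^n$, there is a regular bid with $G_0(b|z)=\alpha$ and $G(b|z)=t$.
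\end{enumerate}
\end{theorem}

With rank $2m-1$, therefore, the bids may not even tell whether there is a winner's curse. The theorem concerns the model of Section \ref{model}, in which the rivals need not optimize. For $n\geq3$ and reserve prices in $(0,1)$, the proof also gives the rivals values under which the bids form an equilibrium. For $n=2$ the example is not an equilibrium, and I do not claim that equilibrium restrictions at the highest bid carry no further information.

\subsection{An equilibrium example}

The identification conditions are compatible with equilibrium for any number of bidders.

\begin{proposition}\label{example}
Fix $\beta\geq0$ and $0<R_1<R_2<1$. Let the signals be independent, let $v=\alpha+\beta\sum_jt_j$, and let $u$ be CARA with a small enough coefficient $\kappa>0$. There are private values for the rivals, depending on a bounded vector of instruments, and Bayesian Nash equilibria such that $J$ has rank $2m$ at every regular bid and Assumption I holds for every $\alpha$ in $(R_1,R_2)$.
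\end{proposition}

\section{Estimation strategy}\label{estimation}

Equation (\ref{foc}) suggests a two stage procedure. The first stage estimates $G_j$, $g_j$ and $c$ from auctions $\ell=1,\ldots,L$. The second stage minimizes
\[
\sum_{\ell}\Big(1+\sum_{j=1}^m\widehat g_j(B_{0\ell}|Z_\ell)\,
\frac{\partial_jW}{\partial_bW}\big(B_{0\ell},\widehat G(B_{0\ell}|Z_\ell)\big)\Big)^2
\]
over sieves for $u$ and $v$. The sum runs over regular bids, and $W$ is computed from (\ref{W}) at $\alpha=\widehat G_0(B_{0\ell}|Z_\ell)$. No equilibrium has to be solved. Restricting $v$ not to depend on $t$ gives the null hypothesis for a test of private values that allows for risk aversion. With more than $2m$ instruments, the rank bound in Lemma \ref{rank} is a testable restriction of the model. The statistical properties of these procedures are not studied here.

\section{Conclusion}\label{conclusion}

First-price bids can separate risk aversion from the winner's curse without a parametric form for either. Two instruments per rival reveal the bidder's indifference surfaces. Because her payoff depends on the value and the price only through their difference, these surfaces determine her utility and valuation functions. One instrument fewer can leave the two explanations indistinguishable.

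Residual risk that varies with the signals is covered only under CARA, and the general case remains open. It would also be useful to know which restrictions on $v$, or on the rivals' behavior, reduce the number of instruments.

\appendix
\section*{Appendix: Proofs of the results}
\setcounter{section}{1}
\setcounter{equation}{0}

\subsection{Proof of Lemmas \ref{ordinal} and \ref{rank}}

\paragraph{Lemma \ref{ordinal}.} Let $b$ be regular at $z$. Strategies are nondecreasing and signals are uniform, so $\{B_j\leq b'\}=\{A_j\leq G_j(b'|z)\}$ up to one value of $A_j$. Since $G_0$ is continuous and strictly increasing near $b$, the signal $\alpha=G_0(b|z)$ bids $b$. Given $A_0=\alpha$, the rival signals have density $c(\alpha,\cdot)$, and a bid $b'$ near $b$ ties with probability zero. Its payoff is therefore $W(b',G(b'|z))$. Optimality of $b$ gives (\ref{foc}), and the option to stay out gives $W\geq0$.

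The joint c.d.f.\ of the bids is the c.d.f.\ of the signals evaluated at $(G_0(b_0|z),\ldots,G_m(b_m|z))$. Moving $(b_0,\ldots,b_m)$ near $(b,\ldots,b)$ identifies the latter near $(\alpha,t)$, and hence $c(\alpha,t)$. At a revealed point, (\ref{foc}) shows that the gradients of $W$ and $\tW$ in $\R^{m+1}$ are orthogonal to the same $m$ independent vectors. They are thus parallel, which is (\ref{parallel}). \hfill$\square$

\paragraph{Lemma \ref{rank}.} Let $\Sigma$ be the set of $(\alpha,b,t,\tau)$ such that $\partial_bW+\sum_j\tau_j\partial_jW=0$. On $\Sigma$, the vector $(\partial_jW)_j$ is nonzero because $\partial_bW<0$. So $\Sigma$ is a smooth manifold of dimension $2m+1$, and its sections at fixed $(\alpha,b,t)$ are affine hyperplanes of $\R^m$ that vary continuously. By (\ref{foc}), the map $(b,z)\mapsto(G_0,b,G,g)$ takes values in $\Sigma$. Its rank is $1+\operatorname{rank}J$, so $\operatorname{rank}J\leq2m$.

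If equality holds, the map is a submersion and its image contains a neighborhood in $\Sigma$. For each nearby $(\alpha',b',t')$, the attained values of $\tau$ then contain an open piece of a hyperplane. This piece contains $m$ affinely independent points $\tau^k$, and the vectors $(1,\tau^k)$ are linearly independent. \hfill$\square$

\subsection{Proof of Theorems \ref{smooth} and \ref{analytic}}

Fix $\alpha$ and drop it from the notation. Both theorems rest on the following result.

\begin{lemma}\label{rigid}
Let $(u,v,c)$ and $(\tu,\tv,\tilde c)$ satisfy Assumptions A, V and U. Let $\cO\subset\R\times(0,1)^m$ be a connected open set that contains a path as in Assumption I-(ii). Suppose that $W>0$, $\tilde c=c$ and (\ref{parallel}) hold on $\cO$. Then $\tW=W$ on $\cO$, $\tv=v$ on $\cT$, and $\tu=u$ on $[0,\bar x)$.
\end{lemma}

\paragraph{Step 0: preliminaries.} Let $P=t_1\cdots t_m$. The change of variables $s_j=t_jr_j$ in (\ref{W}) shows that
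\[
C=P\,\bar c(t),\qquad W=P\,\bar c(t)\,\rho(b,t),
\]
where $\bar c>0$ and $\rho$ are smooth on $\R\times[0,1]^m$ and $\partial_b\rho<0$. Moreover $\bar c(0)=c(0)$ and $\rho(b,0)=u(v(0)-b)$. The same holds for the second structure. Since
\begin{equation}
u(v(0)-b)\leq\rho(b,t)\leq u(v(t)-b), \label{sandwich}
\end{equation}
the path converges to the \emph{corner} $(b,t)=(v(0),0)$. At the corner, $\rho=0$ and $\partial_b\rho=-1$. Let $\gamma_j$ be the value of $\partial_j\rho$ there.

For affiliated variables, the expectation of a nondecreasing function conditional on a box is nondecreasing in the endpoints of the box (Milgrom and Weber, 1982, Theorem 5). Hence $\partial_j\rho\geq0$, and
\begin{equation}
\partial_jW=\rho\,\partial_jC+C\,\partial_j\rho>0\quad\text{on }\cO. \label{positive}
\end{equation}

The pair $(W,t)$ is a system of coordinates because $\partial_bW<0$. In these coordinates, (\ref{parallel}) says that $\tW$ has zero derivatives in $t$. So near each point of $\cO$, $\tW=h(W)$ for a smooth $h$. Define
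\[
h_k=\big((\partial_bW)^{-1}\partial_b\big)^k\,\tW,
\]
which equals $h^{(k)}(W)$ for each such local $h$. The factor $P$ cancels in $h_1=\partial_b\tW/\partial_bW$, so $h_1$ is smooth and positive on $\R\times[0,1]^m$. Also $h_k=C^{1-k}((\partial_b\rho)^{-1}\partial_b)^{k-1}h_1$. Therefore $W^kh_k$ is $W\rho^{k-1}$ times a smooth function, and
\begin{equation}
W^kh_k=O(w)\quad\text{along the path, for each }k\geq1. \label{apriori}
\end{equation}

\paragraph{Step 1: a linear differential equation for $h$.} Let $x=v(t)-b$. For a smooth function $f$ of one variable, set
\[
\mathcal Af=\big(\partial_1+(\partial_1\tv)\,\partial_b\big)\big[c^{-1}\partial_1\cdots\partial_mf(W)\big],
\qquad
\mathcal Bf=\partial_b\big[\mathcal Af/u'(x)\big].
\]
On $\cO$, $c^{-1}\partial_1\cdots\partial_mh(W)=\tu(\tv(t)-b)$, which $\partial_1+(\partial_1\tv)\partial_b$ annihilates. So $\mathcal Ah=\mathcal Bh=0$.

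By the chain rule, $\mathcal Af=\sum_{k=1}^{m+1}a_k(b,t)f^{(k)}(W)$ with smooth coefficients. Taking $f(w)=w$ gives $a_1$, and collecting the highest derivative gives $a_{m+1}$:
\begin{equation}
a_1=u'(x)(\partial_1v-\partial_1\tv),\qquad
a_{m+1}=c^{-1}\big(\partial_1W+(\partial_1\tv)\,\partial_bW\big)\prod_{j=1}^m\partial_jW. \label{coef}
\end{equation}
Since $a_1/u'(x)$ does not depend on $b$, $\mathcal Bf$ contains no term in $f'$. Where $W>0$ we can thus write
\[
-t_1W\,\mathcal Bf=\sum_{k=2}^{m+2}K_k(b,t)\,W^kf^{(k)}(W),
\]
with coefficients $K_k$ that do not depend on $f$. In particular,
\begin{equation}
\sum_{k=2}^{m+2}K_k\,W^kh_k=0\quad\text{on }\cO. \label{ode}
\end{equation}

\paragraph{Step 2: the coefficients at the corner.} Near the corner, $(\rho,t)$ is a smooth system of coordinates. Put $t=\rho\theta$, and take $M$ larger than the bound on $|t|/\rho$ along the path. Call a function \emph{tame} if it is smooth in $(\rho,\theta)$ on $[0,\epsilon]\times[0,M]^m$, for a small fixed $\epsilon$. A smooth function of $(b,t)$ is tame, and at $\rho=0$ it equals its value at the corner.

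Let $E_0=\rho\,\partial_b$ and $E_j=t_j\partial_j$, with derivatives taken in the $(b,t)$ coordinates. For $j,k\geq1$,
\begin{align*}
E_0\rho&=(\partial_b\rho)\rho, & E_j\rho&=\theta_j(\partial_j\rho)\rho,\\
E_0\theta_k&=-(\partial_b\rho)\theta_k, & E_j\theta_k&=\big(\mathbf 1_{\{j=k\}}-\theta_j\partial_j\rho\big)\theta_k,\\
E_0W&=(\partial_b\rho)W, & E_jW&=\big(1+\theta_j\partial_j\rho+\rho\theta_j\partial_j\log\bar c\big)W.
\end{align*}
Hence, for real $a$ and $\sigma$ and tame $F$, each of these operators maps $\rho^aW^\sigma F$ to $\rho^aW^\sigma F^*$ with $F^*$ tame. The restriction of $F^*$ to $\rho=0$ depends only on that of $F$. If the latter is a monomial $\theta^I$ of degree $|I|$, the former is
\begin{equation}
\begin{array}{ll}
(|I|-a-\sigma)\,\theta^I & \text{for }E_0,\\[2pt]
\big(\sigma+I_j+(a+\sigma-|I|)\gamma_j\theta_j\big)\,\theta^I & \text{for }E_j.
\end{array} \label{monomial}
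\end{equation}

Now take $f(w)=w^\sigma$ and write $(\sigma)_k=\sigma(\sigma-1)\cdots(\sigma-k+1)$. Since $1/(cP)=(\bar c/c)\rho/W$,
\[
\sum_{k=2}^{m+2}K_k\,(\sigma)_k
=-\frac{W^{1-\sigma}}{\rho}\,E_0\left[\frac{E_1+\theta_1(\partial_1\tv)E_0}{u'(x)}
\left(\frac{\bar c}{c}\,\frac{\rho}{W}\,E_1\cdots E_mW^\sigma\right)\right],
\]
where the division by $u'(x)$ is applied after the operator in the numerator. The right side is tame for each $\sigma$. Taking $\sigma=2,\ldots,m+2$ gives a triangular system, so each $K_k$ is tame.

At $\rho=0$, $u'(x)=\bar c/c=1$. By (\ref{monomial}), no operator lowers the degree in $\theta$, $E_0$ preserves it, and $E_j$ and $\theta_1E_0$ raise it by at most one. So at $\rho=0$ the right side is a polynomial in $\theta$ of degree at most $m+1$. In its constant term, $E_1\cdots E_m$ contributes the factor $\sigma^m$, the next operator contributes $\sigma-1$, and $-E_0$ contributes $\sigma$. It follows that each $K_k(0,\theta)$ is a polynomial of degree at most $m+1$, with constant terms $\bar K_k$ that satisfy
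\begin{equation}
\sum_{k=2}^{m+2}\bar K_k\,(\sigma)_k=\sigma^{m+1}(\sigma-1). \label{symbol}
\end{equation}

\paragraph{Step 3: $h$ is affine near the corner.} The terms in $\theta$ are removed by differentiating along level sets of $W$. In the $(\rho,\theta)$ coordinates, $W=\rho^{m+1}\theta_1\cdots\theta_m\,\bar c(\rho\theta)$. Let $\eta=\sum_jt_j\partial_j\log\bar c$, which is $O(\rho)$, and
\[
\Theta=\sum_{j=1}^m\theta_j\frac{\partial}{\partial\theta_j}-\frac{m+\eta}{m+1+\eta}\,\rho\frac{\partial}{\partial\rho},
\qquad
\Pi=\prod_{l=1}^{m+1}\Big(1-\frac{\Theta}{l}\Big).
\]
Then $\Theta W=0$, so $\Theta(W^kh_k)=0$ on $\cO$. Applying $\Pi$ to (\ref{ode}) near the path gives
\[
\sum_{k=2}^{m+2}(\Pi K_k)\,W^kh_k=0.
\]
The operator $\Theta$ preserves tameness, and at $\rho=0$ it multiplies a monomial in $\theta$ by its degree. So $\Pi K_k$ is tame and equals $\bar K_k$ at $\rho=0$. Hence $\Pi K_k\to\bar K_k$ along the path.

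Now let $h(w)=\tW(b(w),t(w))$. Near each $w$ this function agrees with a local $h$ from Step 0, so it is smooth, with derivatives $h_k(b(w),t(w))$. Let $D=w\,d/dw$ and $\varphi=w^2h''=D(D-1)h$. For $k\geq2$, $w^kh^{(k)}=(D)_kh$ is a fixed linear combination of $\varphi,\ldots,D^{k-2}\varphi$, with coefficient one on the last term. By (\ref{symbol}),
\[
\sum_k\bar K_k\,w^kh^{(k)}=D^{m+1}(D-1)h=D^m\varphi.
\]
Solving for the highest derivative gives, for small $w$,
\[
D^m\varphi=\sum_{i=0}^{m-1}\epsilon_i(w)\,D^i\varphi,\qquad\epsilon_i(w)\to0\ \text{ as }w\downarrow0.
\]
The vector $\Phi=(\varphi,4D\varphi,\ldots,4^{m-1}D^{m-1}\varphi)$ therefore satisfies $|D\Phi|\leq|\Phi|/2$ on some interval $(0,w_1]$. Gronwall's inequality gives
\[
|\Phi(w)|\leq(w/w')^{1/2}\,|\Phi(w')|,\qquad 0<w'<w\leq w_1.
\]
By (\ref{apriori}), $\Phi(w')=O(w')$. Letting $w'\downarrow0$ shows that $\Phi=0$, so $h''=0$ on $(0,w_1]$. Thus $h_2$ vanishes on a neighborhood of some point of $\cO$.

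\paragraph{Step 4: $h$ is affine throughout $\cO$.} Let $\cO'$ be the set of points of $\cO$ near which $h_2$ vanishes. It is open and nonempty, so it is enough to show that it is closed in $\cO$. Take a limit point of $\cO'$ in $\cO$. Choose a neighborhood of it inside $\cO$ that is a product $\mathcal I\times\mathcal N$ of an open interval and a ball in the $(W,t)$ coordinates, and on which $\tW=h(W)$.

This neighborhood meets $\cO'$, so $h$ is affine, with slope $\lambda>0$, on an open subinterval $\mathcal I'$ of $\mathcal I$. On $\mathcal I'\times\mathcal N$, applying $\partial_1\cdots\partial_m$ gives $\tu(\tv-b)=\lambda u(v-b)$. Comparing the derivatives of this identity in $t_j$ and in $b$ gives $\partial_j\tv=\partial_jv$ on $\mathcal N$.

Fix $t$ in $\mathcal N$. By (\ref{coef}), $a_1=0$, and $\mathcal Ah=0$ becomes
\begin{equation}
\sum_{k=2}^{m+1}a_k(w)\,h^{(k)}(w)=0,\qquad w\in\mathcal I. \label{local}
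\end{equation}
By (\ref{coef}) and (\ref{positive}), $a_{m+1}$ is a positive multiple of $\partial_1W+(\partial_1v)\partial_bW$. The derivative of this expression in $b$ is negative, because $u'>0$ gives $\partial_b\partial_1W<0$, concavity gives $\partial_b^2W\leq0$, and $\partial_1v\geq0$. So $a_{m+1}$ has at most one zero in $\mathcal I$, and this zero is simple. For $m=1$, (\ref{local}) then gives $h''=0$ on $\mathcal I$.

For $m\geq2$, suppose that the maximal open interval containing $\mathcal I'$ on which $h''=0$ has an endpoint $w_*$ in $\mathcal I$. By (\ref{local}), $Y=(h'',\ldots,h^{(m)})$ satisfies $|Y'|\leq K|Y|/|w-w_*|$ near $w_*$, for a constant $K$. Gronwall's inequality gives
\[
|Y(w)|\leq|Y(w')|\left|\frac{w-w_*}{w'-w_*}\right|^K
\]
for $w'$ between $w_*$ and $w$. All derivatives of $Y$ vanish at $w_*$, so the right side tends to $0$ as $w'\to w_*$. Thus $Y=0$ near $w_*$, contradicting maximality. Hence $h''=0$ on $\mathcal I$, the limit point belongs to $\cO'$, and $\cO'=\cO$.

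\paragraph{Step 5: end of the proof of Lemma \ref{rigid}.} On $\cO$, $dh_1=h_2\,dW=0$. So $h_1$ is a constant $\lambda>0$ and $\tW-\lambda W$ is constant. Both payoffs tend to $0$ along the path, so $\tW=\lambda W$. As in Step 4, $\tu(\tv-b)=\lambda u(v-b)$ on $\cO$ and $\nabla\tv=\nabla v$ on $\cT$. Since $\cT$ is open and connected, $\tv=v+\delta$ on $\cT$ for a constant $\delta$.

By (\ref{sandwich}), $v(t)-b>0$ on $\cO$, and it tends to $0$ along the path. Its range over $\cO$ is therefore $(0,\bar x)$, and $\tu(x+\delta)=\lambda u(x)$ on this interval. Letting $x\downarrow0$ gives $\tu(\delta)=0$, so $\delta=0$. Finally $u'(0)=\tu'(0)=1$ gives $\lambda=1$. \hfill$\square$

\paragraph{Proof of Theorem \ref{smooth}.} By Lemma \ref{ordinal}, Assumption I-(i) and continuity, $W\geq0$, $\tilde c=c$ and (\ref{parallel}) hold on $\cO$. Since $\cO$ is open and $\partial_bW<0$, in fact $W>0$ there. Lemma \ref{rigid} gives (i).

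For (ii), continuity gives $\tv=v$ and $\tilde c=c$ on $[0,1]^m$. It remains to treat losses, so assume $\bar b>v(0)$. Let $f(y)=(\tu-u)(-y)$ for $y\geq0$ and $f(y)=0$ for $y<0$. Suppose that $y_0=\inf\operatorname{supp}f$ is less than $\bar b-v(0)$. The projection of $\cO$ on $b$ is an open interval that contains $v(0)$, so $(v(0)+y_0,t)\in\cO$ for some $t$.

Let $\nu$ be the image of the measure $c(s)\,ds$ on $[0,t]$ under $s\mapsto v(s)-v(0)$. Then $\inf\operatorname{supp}\nu=0$. Because $\tu=u$ on $[0,\bar x)$, for $y$ near $y_0$ we have
\[
0=(\tW-W)(v(0)+y,t)=(f*\nu)(y).
\]
Also $f*\nu=0$ on $(-\infty,y_0]$. Titchmarsh's theorem states that, for nonzero compactly supported distributions on $\R$, the infimum of the support of a convolution is the sum of the infima of the supports (H\"ormander, 1990, Theorem 4.3.3). Applied to $\nu$ and the restriction of $f$ to $[0,y_0+1]$, it shows that $f*\nu$ cannot vanish on a neighborhood of $y_0$. This contradiction gives $f=0$ on $[0,\bar b-v(0))$. \hfill$\square$

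\paragraph{Proof of Theorem \ref{analytic}.} By Lemmas \ref{ordinal} and \ref{rank}, $\tilde c=c$ and (\ref{parallel}) hold on a nonempty open set of $(\alpha,b,t)$. Both sides of these identities are analytic, so they hold on $(0,1)\times\R\times(0,1)^m$.

Fix $\alpha$ and let $\cO$ be the subset of $\R\times(0,1)^m$ where $W>0$. This set is connected and projects onto $(0,1)^m$, because $\rho$ decreases in $b$ and is positive for $b<v(0)$. For small $r>0$, take $t=(r,\ldots,r)$ and choose $b$ such that $\rho=r$. Then $W=rC(t)$ increases strictly with $r$, so this path satisfies Assumption I-(ii). Lemma \ref{rigid} gives $\tv=v$ on the cube and $\tu=u$ on an interval, hence on $\R$. \hfill$\square$

\subsection{Proof of Theorem \ref{sharp}}

Let the signals be independent and fix $0<\kappa<(3/4)^{m-1}$. The instruments are the reserve price $R\in\R$ and $(p,q)\in\R^{2m}$, subject to $\sum_jp_j=1$, $\sum_jq_j=0$ and $|q_j|<p_j$. This makes $2m-1$ free coordinates. With $y=b-R\in[0,1]$, the rivals use the increasing strategies whose bid distributions are
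\[
G_j(b|z)=y^{p_j}e^{q_j(y-1)},\qquad\text{so that}\quad\prod_{j=1}^mG_j(b|z)=y.
\]

In the first structure, $v=\alpha$ and $u(x)=(1-e^{-\kappa x})/\kappa$. The payoff from bidding $R+y$ is $y\,u(\alpha-R-y)$. Since $u/u'=(e^{\kappa x}-1)/\kappa$, its derivative in $y$ has the sign of
\begin{equation}
\alpha-R-y-\kappa^{-1}\log(1+\kappa y). \label{sign}
\end{equation}
In the second structure, $\tu(x)=x$ and, with $P=t_1\cdots t_m$,
\[
\tv(\alpha,t)=\alpha+\sum_{k\geq2}(-1)^k\kappa^{k-1}\frac{(k+1)^{m-1}}{k}P^k.
\]
This function is analytic near the cube. For $0<P\leq1$, its derivative in $P$ is an alternating series with a positive first term, and consecutive terms have ratio at most $(4/3)^{m-1}\kappa<1$ in absolute value. So the derivative is positive, and (i) holds. The integral of $(s_1\cdots s_m)^k$ over $[0,t]$ is $P^{k+1}/(k+1)^m$, which gives
\[
\tW(b,t)=(\alpha-b)P+\int_0^P\big\{r-\kappa^{-1}\log(1+\kappa r)\big\}\,dr.
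\]
At $b=R+y$ we have $P=y$, and the derivative of this payoff in $y$ is exactly (\ref{sign}).

Expression (\ref{sign}) decreases in $y$ and increases in $\alpha$. Both payoffs vanish at $y=0$, and bids above $R+1$ are dominated. So the same nondecreasing strategy is a best response in both structures, and the bid distributions coincide. At regular bids, $G_0(b|z)=b+\kappa^{-1}\log(1+\kappa y)$.

For (ii), consider a direction $dz$ that leaves $(G,g)$ unchanged to first order at a fixed $b$. The product of the $G_j$ is $b-R$, so $dR=0$. The variations of $\log G_j$ and $g_j/G_j$ then give
\[
dp_j\log y+dq_j(y-1)=0,\qquad dp_j/y+dq_j=0.
\]
The determinant is $\log y+1/y-1>0$ for $0<y<1$. So $dz=0$ and $J$ has rank $2m-1$. For (iii), take $y=P$, $q=0$, $p_j=\log t_j/\log P$, and the value of $R$ at which (\ref{sign}) vanishes.

Finally, let $m\geq2$ and $0<R<1$. Each of $G_0,\ldots,G_m$ is log-concave on $(R,R+1]$, and no bid exceeds $R+1$. Hence
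\begin{equation}
\xi_j(b)=b+\Big(\sum_{k\neq j,\ 0\leq k\leq m}\frac{g_k(b|z)}{G_k(b|z)}\Big)^{-1} \label{gpv}
\end{equation}
is increasing. Following Guerre, Perrigne and Vuong (2000), let rival $j$ be risk neutral and give the type who bids $b$ the private value $\xi_j(b)$. The derivative of her payoff at $b'$ has the sign of $\xi_j(b)-\xi_j(b')$, so $b$ is optimal. \hfill$\square$

\subsection{Proof of Proposition \ref{example}}

The instruments are $R\in(R_1,R_2)$ and $(p,q)$ in a small ball around $0$ in $\R^{2m}$. For $y\in[0,1]$, rival $j$ bids $R+\Lambda y$ when her signal is
\[
Q_j(y)=y\exp\{(1-y)^2(p_j+q_jy)\},
\]
where $\Lambda$ is chosen below. The payoff of bidder $0$ from bidding $R+\Lambda y$ is $y^m$ times a smooth function. Its derivative in $y$ is therefore $y^{m-1}F(\alpha,y)$, with $F$ smooth in all variables and parameters, including $\kappa$ at $0$. At $(\kappa,p,q)=0$,
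\[
F(\alpha,y)=m(\alpha-R)-(m+1)(\Lambda-m\beta/2)\,y.
\]
In that case $F(1,1)=0$ gives $\Lambda=m\beta/2+m(1-R)/(m+1)$, and the zero of $F(\cdot,y)$ is $Q_0(y)=R+(1-R)y$.

Now let $(\kappa,p,q)$ be small. The implicit function theorem applies uniformly for $R\in[R_1,R_2]$ and gives a smooth $\Lambda>0$ with $F(1,1)=0$. This $\Lambda$ does not depend on $(p,q)$, because $Q_j(1)=Q_j'(1)=1$. Also, $F$ is strictly increasing in $\alpha$, and its zero $Q_0(y)$ is smooth with $Q_0'>0$ and $Q_0(1)=1$. Since $F(\alpha,0)$ is a positive multiple of $u(\alpha-R)$, $Q_0(0)=R$. So it is optimal for the signal $Q_0(y)$ to bid $R+\Lambda y$, and for signals below $R$ to stay out. Thus $G_j(R+\Lambda y|z)=Q_j(y)$ for $j=0,\ldots,m$.

Give the rivals the values (\ref{gpv}). They are smooth in $y\in[0,1]$ and in the parameters, as is seen for $m\geq2$ by multiplying the numerator and denominator of the reciprocal by $y$. At $(\kappa,p,q)=0$ each ratio $g_k/G_k$ is decreasing, so $\xi_j'\geq1$. By continuity $\xi_j'>0$ for small parameters, and the rivals' bids are optimal as in the previous proof. The strategies form an equilibrium.

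Fixing $b$ and $R$ fixes $y$. The Jacobian of $(\log Q_j,(\log Q_j)')$ with respect to $(p_j,q_j)$ has determinant $(1-y)^4$. So $J$ has rank at least $2m$ for $0<y<1$, and exactly $2m$ by Lemma \ref{rank}.

Fix $\alpha\in(R_1,R_2)$, set $p=q=0$ and let $R\uparrow\alpha$. The tying signals all equal the solution $y$ of $Q_0(y)=\alpha$. At $\kappa=0$,
\[
y=\frac{\alpha-R}{1-R},\qquad\rho=\frac{\alpha-R}{m+1}.
\]
For small $\kappa$, uniformly in $\alpha$, both remain smooth functions of $R$ that vanish at $R=\alpha$ with negative derivatives. Hence $y/\rho$ is bounded, and $W=y^m\rho$ decreases strictly to $0$ for $R$ near $\alpha$. This gives the path in Assumption I-(ii). By Lemma \ref{rank}, each of its points is the center of an open ball of revealed points. The union of these balls is a connected open set $\cO$ that satisfies Assumption I. \hfill$\square$

\section*{References}
{\small
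\begin{description}
\item Campo, S., E. Guerre, I. Perrigne and Q. Vuong (2011). Semiparametric estimation of first-price auctions with risk-averse bidders. \emph{Review of Economic Studies} 78, 112--147.
\item Chen, X., M. Gentry, T. Li and J. Lu (2025). Identification and inference in first-price auctions with risk averse bidders and selective entry. \emph{Review of Economic Studies}, accepted manuscript.
\item Elbers, C. and G. Ridder (1982). True and spurious duration dependence: the identifiability of the proportional hazard model. \emph{Review of Economic Studies} 49, 403--409.
\item Es\H{o}, P. and L. White (2004). Precautionary bidding in auctions. \emph{Econometrica} 72, 77--92.
\item Gimenes, N. and E. Guerre (2020). Nonparametric identification of an interdependent value model with buyer covariates from first-price auction bids. \emph{Journal of Econometrics} 219, 1--18. arXiv:1910.10646.
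\item Grundl, S. and Y. Zhu (2019). Identification and estimation of risk aversion in first-price auctions with unobserved auction heterogeneity. \emph{Journal of Econometrics} 210, 363--378.
\item Guerre, E., I. Perrigne and Q. Vuong (2000). Optimal nonparametric estimation of first-price auctions. \emph{Econometrica} 68, 525--574.
\item Guerre, E., I. Perrigne and Q. Vuong (2009). Nonparametric identification of risk aversion in first-price auctions under exclusion restrictions. \emph{Econometrica} 77, 1193--1227.
\item Haile, P., H. Hong and M. Shum (2003). Nonparametric tests for common values in first-price sealed-bid auctions. NBER Working Paper 10105.
\item Holt, C. and R. Sherman (2000). Risk aversion and the winner's curse. Working paper, University of Virginia.
\item H\"ormander, L. (1990). \emph{The Analysis of Linear Partial Differential Operators I}, second edition. Springer.
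\item Laffont, J.-J. and Q. Vuong (1996). Structural analysis of auction data. \emph{American Economic Review, Papers and Proceedings} 86, 414--420.
\item Lu, J. and I. Perrigne (2008). Estimating risk aversion from ascending and sealed-bid auctions: the case of timber auction data. \emph{Journal of Applied Econometrics} 23, 871--896.
\item Milgrom, P. and R. Weber (1982). A theory of auctions and competitive bidding. \emph{Econometrica} 50, 1089--1122.
\item Reny, P. and S. Zamir (2004). On the existence of pure strategy monotone equilibria in asymmetric first-price auctions. \emph{Econometrica} 72, 1105--1125.
\item Somaini, P. (2020). Identification in auction models with interdependent costs. \emph{Journal of Political Economy} 128, 3820--3871.
\end{description}}

\end{document}
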